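\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\chr}{char}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
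\newtheorem{ex}[thm]{Example}

\title{Koszul diagonals of Rees algebras of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a standard graded Koszul algebra over a field $K$, and let $I\subset A$ be generated by a regular sequence of $k$ forms of degree $d$. When $A$ is a polynomial ring, Conca, Herzog, Trung and Valla expected $K[(I^e)_{ed+c}]$ to be Koszul for all $c\geq d/2$ and $e>0$, and Kumar confirmed this for $k=3$. We show that the expectation fails for every $k\geq4$. Over every field of characteristic different from $2$, we determine all $(k,d,c,e)$ for which this algebra is Koszul. The answer is independent of $A$ and of the forms, but not of the characteristic. For instance, the toric ring $K[x_i^2x_j:1\leq i,j\leq n]$ with $n\geq4$ is Koszul if and only if $\chr K=0$.
\end{abstract}

\maketitle

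\section{Introduction}

Let $A$ be a commutative standard graded algebra over a field $K$, and let $I$ be generated by a regular sequence $f_1,\dots,f_k$ of forms of degree $d$. The Rees algebra $\Rees(I)=A[It]$ is standard bigraded, with $A_1$ in bidegree $(1,0)$ and the $f_it$ in bidegree $(0,1)$. For positive integers $c$ and $e$, its \emph{$(c,e)$-diagonal subalgebra} is
\[
R=K[(I^e)_{ed+c}]=\bigoplus_{s\geq0}(I^{es})_{(ed+c)s}.
\]
It is a homogeneous coordinate ring of the blow-up of $\Proj A$ along $I$. A graded algebra is \emph{Koszul} if its residue field has a linear free resolution. We assume throughout that $A$ is Koszul, and we ask when $R$ is.

\medskip

For a polynomial ring $A$, Conca, Herzog, Trung and Valla proved that $R$ is quadratic if $c\geq d/2$ and Koszul if $c\geq d(k-1)/k$ \cite[Corollary 6.10]{CHTV}. They expected $c\geq d/2$ to suffice for the Koszul property as well \cite[p.~900]{CHTV}. Caviglia \cite{Ca} proved this for the pinched Veronese, where $I=(x_1^2,x_2^2,x_3^2)\subset K[x_1,x_2,x_3]$ and $c=e=1$. Caviglia and Conca \cite{CC} treated three arbitrary quadrics, and Kumar \cite[Theorem 3.1]{Ku} three forms of any degree. Kumar also extended the bound $c\geq d(k-1)/k$ to all Koszul algebras $A$, and asked whether $c\geq d/2$ suffices in that generality \cite[Theorem 4.5, Question 4.7]{Ku}. Related work deals with residual intersections \cite{AKM} and with other projections of Veronese varieties \cite{Vu,CMN}. For $k\geq4$ we know of no earlier improvement of the bound $c\geq d(k-1)/k$.

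\medskip

That bound covers the cases $k=1$ and $c\geq d$. So \emph{from now on $k\geq2$ and $0<c<d$}. We divide $c$ by $d-c$ with remainder,
\[
\delta=d-c,\qquad c=m\delta+\rho,\qquad 0\leq\rho<\delta,
\]
and consider the numerical condition
\begin{equation}\label{N}
\rho=0\qquad\text{or}\qquad k\leq m\lceil\delta/\rho\rceil+1.\tag{N}
\end{equation}
In these terms $c\geq d/2$ means $m\geq1$, and $c\geq d(k-1)/k$ means $k\leq m+1$. We prove the following.
\begin{itemize}
\item[(i)] If \eqref{N} fails, then $R$ is not Koszul, whatever the field.
\item[(ii)] If $\chr K=0$, then $R$ is Koszul if and only if \eqref{N} holds.
\item[(iii)] If $\chr K>0$ and $m=1$, then $R$ is Koszul if and only if \eqref{N} holds and $k\leq2e+1$.
\item[(iv)] If $\chr K=p>0$ and $m\geq2$, with $p$ odd or $m$ even, then $R$ is Koszul if and only if \eqref{N} holds.
\end{itemize}
For example, \eqref{N} fails for $d=5$, $c=3$ and every $k\geq4$, so both questions above have a negative answer. On the other hand, in characteristic zero $R$ is Koszul for every $k$ as soon as $d-c$ divides $d$, and in particular when $c=d/2$. For $k=3$ the conditions in (iii) always hold, and we recover Kumar's theorem, now over any Koszul base. The one case that we do not settle completely is $\chr K=2$ with $m\geq3$ odd; see Remark \ref{char2}.

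\medskip

Section 2 contains general criteria for the Koszul property. In Section 3 we replace $R$ by a quasi-isomorphic differential graded algebra and prove (i) and (ii). Statements (iii) and (iv) are proved in Section 4. There the characteristic enters through the cohomology of the divided powers of the cotangent bundle of $\mathbb P^{k-1}$, which was studied by Gao and Raicu \cite{GR}.

\section{Generalities and technical lemmas}

Extending the field affects neither the hypotheses nor the conclusions, so we take $K$ algebraically closed. Graded algebras are connected, with finite-dimensional components, but need not be commutative. A graded module $N$ over such an algebra $G$ is called \emph{linear} if $\Tor_i^G(K,N)_j=0$ for $j\neq i$. We write $N\langle j\rangle=N_{\geq j}(j)$ and $N^{(c)}=\bigoplus_iN_{ci}$.

Tensor products, Segre products and Veronese subalgebras of Koszul algebras are Koszul \cite[Chapter 3]{PP}. Over commutative Koszul algebras, the following are linear:
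\begin{itemize}
\item the truncations $N\langle j\rangle$, $j\geq0$, of a linear module \cite[Lemma 3.4]{CDR};
\item the Veronese modules $N^{(c)}$ of a linear module \cite[Lemma 5.1]{BCR};
\item the Segre product of two linear modules \cite[Lemma 6.5]{CHTV}.
\end{itemize}
We begin with the induction that underlies the method of Koszul filtrations.

\begin{lem}\label{family}
Let $\mathfrak F$ be a family of nonnegatively graded $G$-modules. Suppose that each $N\in\mathfrak F$ admits an exact sequence $\cdots\to Q_1\to Q_0\to N\to0$ in which $Q_0$ is free and generated in degree $0$, and $Q_n(n)$ is a direct sum of members of $\mathfrak F$ for $n\geq1$. Then all members of $\mathfrak F$ are linear.
\end{lem}

\begin{proof}
Let $\tau_i(N)$ be the top degree of $\Tor_i^G(K,N)$. Breaking the sequence into short exact sequences gives $\tau_i(N)\leq\max_{0\leq n\leq i}\tau_{i-n}(Q_n)$. By induction on $i$ we get $\tau_i(N)\leq i$ for all $N\in\mathfrak F$.
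\end{proof}

The next lemma concerns a Segre product formed along a grading other than the one in which the algebra is Koszul. For related results see Blum \cite{Bl}.

\begin{lem}\label{segre}
Let $W$ be Koszul with respect to a grading called weight. Suppose that $W$ also has a grading $W=\bigoplus_{\ell\geq0}W_{[\ell]}$ and a parity for which it is graded-commutative, all three being compatible. Then $A\circ W=\bigoplus_\ell A_\ell\otimes W_{[\ell]}$ is Koszul with respect to weight.
\end{lem}

\begin{proof}
Put $G=W_{[0]}$ and $J=\bigoplus_{\ell\geq1}W_{[\ell]}$. We first check, by Herzog's argument for retracts \cite{He}, that $W/J$ is a linear $W$-module. Let $F'$ be its minimal free resolution, and let $F$ be that of $K$ over $G$. Graded commutativity makes $F'$ a complex of $(W,G)$-bimodules. Then $F'\otimes_GF$ is a minimal complex of free $W$-modules quasi-isomorphic to $F$, and hence to $K$. Since $W$ is Koszul, its summand $F_n'\otimes_GF_0=F'_n$ is generated in weight $n$.

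For a graded $A$-module $N$ and a graded $W$-module $Q$, put $N\circ Q=\bigoplus_\ell N_\ell\otimes Q_{[\ell]}$. This is exact in both arguments. If $Q$ is free on a generator of $\ell$-degree $j\geq0$ and weight $n$, then $N\circ Q$ is $N\langle j\rangle\circ W$ with the weights raised by $n$.

We apply Lemma \ref{family} to the family consisting of $K$ and all $N\circ W$ with $N$ linear and finitely generated. For $K$, apply $A\circ-$ to the minimal resolution of $K$ over $W$. For $N\circ W$, take an exact sequence $0\to N'(-1)\to A^b\to N\to0$ with $N'$ linear. The kernel of $(A\circ W)^b\to N\circ W$ is $N'(-1)\circ W=N'(-1)\circ J$, so we obtain an exact sequence
\[
\cdots\to N'(-1)\circ F'_2\to N'(-1)\circ F'_1\to(A\circ W)^b\to N\circ W\to0.
\]
For $n\geq1$ the generators of $F_n'$ have $\ell$-degrees $j\geq1$. Thus the $n$-th term is a sum of modules $N'\langle j-1\rangle\circ W$ with the weights raised by $n$.
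\end{proof}

Let $X=\mathbb P^{k-1}$. A vector bundle $\cF$ on $X$ is \emph{$n$-regular} if $H^i(\cF(n-i))=0$ for all $i>0$. In that case $\cF$ is $(n+1)$-regular and $\cF(n)$ is globally generated. The tensor product of an $n$-regular and an $n'$-regular bundle is $(n+n')$-regular. See \cite[Section 1.8]{La}; the proofs of these facts are valid in every characteristic.

\begin{defn}
A \emph{Koszul bundle} is a sheaf $\cB=\bigoplus_{n\geq0}\cB_n$ of graded $\cO_X$-algebras that is locally isomorphic to $\cO\otimes_KG$ for a Koszul algebra $G$. For $0<i<n$, let $\cR_i\subset\cB_1^{\otimes n}$ be the kernel of the map that multiplies the factors in positions $i$ and $i+1$. We set $\cN_n(\cB)=\bigcap_i\cR_i$, with $\cN_0(\cB)=\cO$ and $\cN_1(\cB)=\cB_1$.
\end{defn}

The $\cN_n=\cN_n(\cB)$ are vector bundles with fibre $\Tor_n^G(K,K)$. Priddy's resolution \cite[Chapter 2, Section 3]{PP} is canonical, so it gives an exact sequence of $\cB$-modules
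\begin{equation}\label{priddy}
\cdots\to\cB\otimes\cN_2\to\cB\otimes\cN_1\to\cB\to\cO\to0,
\end{equation}
with $\cN_n$ placed in degree $n$. We pass to global sections by the usual device of kernel bundles.

\begin{lem}\label{sections}
Let $\cB$ be a Koszul bundle such that $\cB_n$ is $0$-regular and $\cN_n(\cB)$ is $(-1)$-regular for all $n\geq1$. Then $G=\bigoplus_nH^0(\cB_n)$ is Koszul.
\end{lem}

\begin{proof}
Put $\Gamma(\cF)=\bigoplus_nH^0(\cB_n\otimes\cF)$. We apply Lemma \ref{family} to the family consisting of $K$ and all $\Gamma(\cF)$ with $\cF$ a $0$-regular bundle.

Tensor \eqref{priddy} with a $1$-regular bundle $\cF'$. In each degree we get a finite exact sequence of $1$-regular bundles. These have no higher cohomology, so the sequence remains exact on global sections. For $\cF'=\cO$ this is the sequence required for $K$.

Given a $0$-regular $\cF$, let $\cF'$ be the kernel of the surjection $H^0(\cF)\otimes\cO\to\cF$. The long exact sequence shows that $\cF'$ is $1$-regular and $H^0(\cF')=0$. Since $H^1(\cB_n\otimes\cF')=0$, the map $G\otimes H^0(\cF)\to\Gamma(\cF)$ is onto, with kernel $\Gamma(\cF')$. Hence
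\[
\cdots\to\Gamma(\cN_2\otimes\cF')(-2)\to\Gamma(\cN_1\otimes\cF')(-1)\to G\otimes H^0(\cF)\to\Gamma(\cF)\to0
\]
is exact. The bundles $\cN_n\otimes\cF'$ with $n\geq1$ are $0$-regular, as required.
\end{proof}

We say that a bundle $\cF$ has \emph{level at most $h$} if there is an exact sequence $0\to\cF\to\cF^0\to\cdots\to\cF^h\to0$ with all $\cF^n$ being $0$-regular bundles. Levels are subadditive under tensor products. The bundles $\cN_u(\cB^{(m)})$ in the next lemma are ribbon Schur functors in the sense of \cite{APPRV,Va}, where such functors are used to resolve modules over Veronese rings.

\begin{lem}\label{veronese}
{\rm(a)} If $0\to\cF_r\to\cdots\to\cF_0\to\cF\to0$ is an exact sequence of bundles and each $\cF_h$ has level at most $h$, then $\cF$ is $0$-regular.

{\rm(b)} Let $\cB$ be a Koszul bundle. Suppose that $\cN_1(\cB)$ and $\cN_2(\cB)$ are $0$-regular and that every $\cN_n(\cB)$ has level at most $1$. Then $\cN_u(\cB^{(m)})$ is $0$-regular for all $m\geq2$ and $u\geq1$.
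\end{lem}

\begin{proof}
(a) Let $i\geq1$. For a $0$-regular bundle, the twist by $-i$ has no cohomology in degrees $\geq i$. Hence $H^{i+h}(\cF_h(-i))=0$ for all $h$, and so $H^i(\cF(-i))=0$.

(b) Inside $\cB_1^{\otimes mu}$, set
\[
\cF_h=\bigoplus_S\ \bigcap_{i\in S\text{ or }m\mid i}\cR_i,
\]
where $S$ runs over the $h$-element sets of indices $0<i<mu$ not divisible by $m$. Alternating sums of inclusions make $\cF_\bullet$ a complex. Now $\cN_u(\cB^{(m)})$ is the intersection of the images of the $\cR_i$ with $m\mid i$ in $\cB_m^{\otimes u}=\cB_1^{\otimes mu}/\sum_{m\nmid i}\cR_i$. Therefore $\cF_\bullet$ is augmented to $\cN_u(\cB^{(m)})$.

By Backelin's distributivity theorem \cite[Chapter 2, Theorem 4.1 and Chapter 1, Proposition 7.1]{PP}, the bundle $\cB_1^{\otimes mu}$ locally has a basis such that every $\cR_i$ is spanned by a subset of it. In this basis $\cF_\bullet$ is a direct sum, over the basis vectors $v\in\cF_0$, of the augmented chain complexes of the simplices on the sets $\{i:m\nmid i,\ v\in\cR_i\}$. Such a summand is exact unless the set is empty. The vectors $v$ for which it is empty map to a basis of $\cN_u(\cB^{(m)})$. Thus $\cF_\bullet$ is a resolution.

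The summand of $\cF_h$ indexed by $S$ is a tensor product of bundles $\cN_n(\cB)$. A factor with $n\geq3$ corresponds to a run of $n-1\geq2$ consecutive indices in the intersection. As $m\geq2$, such a run meets $S$. So there are at most $h$ such factors, and (a) applies.
\end{proof}

Finally we fix notation for the bar construction. Let $G=\bigoplus_{a,s\geq0}G_{a,s}$ be a differential graded (DG) algebra, with homological degree $a$ and internal degree $s$, connected with respect to $s$. Write $G_+$ for the part with $s>0$, and $G^\natural$ for the algebra $G$ without its differential. The bar construction $\bB(G)=\bigoplus_nG_+^{\otimes n}$ is spanned by words $[x_1|\cdots|x_n]$ of homological degree $n+\sum a_i$, where $a_i$ is the homological degree of $x_i$. It preserves quasi-isomorphisms, and the homology of $\bB(R)$ is $\Tor^R(K,K)$.

The words with $\sum a_i\leq a$ span a subcomplex $\bB^{\leq a}(G)$. The successive quotients of this filtration form the bar complex of $G^\natural$. Hence, for $a\leq\infty$,
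\begin{equation}\label{bar}
\dim H_i(\bB^{\leq a}(G))_s\leq\sum_{b\leq a}\dim\Tor_{i-b}^{G^\natural}(K,K)_{b,s}.
\end{equation}
We call $s-b-n$ the \emph{excess} of a class in $\Tor_n^{G^\natural}(K,K)_{b,s}$. The classes on the right of \eqref{bar} have excess $s-i$.

\section{The exact range in characteristic zero}

The aim of this section is the following theorem.

\begin{thm}\label{main}
Let $A$ be a standard graded Koszul algebra, and let $I$ be generated by a regular sequence of $k\geq2$ forms of degree $d$. Let $0<c<d$, $e>0$ and $R=K[(I^e)_{ed+c}]$.
\begin{itemize}
\item[(a)] Suppose that \eqref{N} fails, and put $u=\lceil\delta/\rho\rceil\geq2$. Then, in any characteristic,
\[
\Tor^R_{mu+2}(K,K)_{mu+u+1}\neq0.
\]
In particular $R$ is not Koszul.
\item[(b)] If \eqref{N} holds and $\chr K=0$, then $R$ is Koszul.
\end{itemize}
\end{thm}

The constructions and propositions that precede the proof are valid in every characteristic.

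Let $P=K[t_1,\dots,t_k]$ and $X=\Proj P$, and let $V$ be a vector space with basis $\xi_1,\dots,\xi_k$. Let $\kappa$ be the Koszul differential on $\Lambda V\otimes P$, with $\kappa(\xi_i)=t_i$. Its cycles form a subalgebra $Z$, with components $Z_{a,j}\subset\Lambda^aV\otimes P_j$. We have $Z_0=P$ and $Z_a=0$ for $a\geq k$. For $1\leq a<k$, the $P$-module $Z_a(1)$ is nonzero, torsion-free and linear. Put
\[
\cM=\ker(V\otimes\cO\to\cO(1))=\Omega_X(1).
\]
Then $Z_{a,j}=H^0((\Lambda^a\cM)(j))$, and $\Lambda^a\cM$ is $1$-regular.

The $(A\otimes P)$-linear derivation $\partial$ of $A\otimes\Lambda V\otimes P$ with $\partial\xi_i=f_i$ anticommutes with $\kappa$. It therefore makes $A\otimes Z$ a DG algebra. Its strands are the resolutions of Buchsbaum and Eisenbud \cite{BE}; we recall the short proof.

\begin{lem}\label{BE}
For $j\geq0$, the complex $L^j=(A\otimes Z_{\bullet,j},\partial)$ is a resolution of $I^j$, with augmentation $t_i\mapsto f_i$.
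\end{lem}

\begin{proof}
We have $L^0=A$. The map $\kappa$ gives exact sequences of complexes
\[
0\to L^j_\bullet\to(A\otimes\Lambda^\bullet V)\otimes P_j\to L^{j+1}_{\bullet-1}\to0.
\]
The middle term is a sum of Koszul complexes on $f_1,\dots,f_k$, so it has no homology in positive degrees. Hence the connecting maps $H_a(L^{j+1})\to H_a(L^j)$ are injective. For $a=0$ they send the class of $t_ig$ to that of $f_ig$. The lemma follows by induction on $j$.
\end{proof}

Taking the diagonal, we obtain a DG algebra $C$ and a quasi-isomorphism $C\to R$, where
\[
C_{a,s}=A_{cs-da}\otimes Z_{a,es}.
\]
Thus $\Tor^R(K,K)=H(\bB(C))$. Write $C_a=\bigoplus_sC_{a,s}$. The algebra $T=C_0$ is the Segre product of $A^{(c)}$ and $P^{(e)}$, so it is Koszul.

We give $C_{a,s}$ the \emph{weight} $u=s-a$. Since $cs-da=cu-\delta a$, we have
\begin{equation}\label{support}
C_{a,a+u}\neq0\iff 0\leq a<k\ \text{ and }\ u\geq w(a):=\lceil\delta a/c\rceil.
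\end{equation}
In particular $C_+$ lies in positive weights. For $1\leq a<k$ and $s=a+w(a)$, the module $C_a(s)$ is the Segre product of the linear modules $A\langle cs-da\rangle^{(c)}$ and $Z_a\langle es\rangle^{(e)}$. Therefore
\begin{equation}\label{linear}
\Tor_i^T(C_a,K)\text{ is concentrated in weight }w(a)+i.
\end{equation}

\begin{prop}\label{necessary}
If $a\geq1$ and $C_{a,s}\not\subset C_+^2$, then $\Tor_{a+1}^R(K,K)_s\neq0$.
\end{prop}

\begin{proof}
We first show by induction on $b$ that every nonzero class in $\Tor_n^{C^\natural}(K,K)_{b,*}$ has excess at most $\delta b/c$. For $b=0$ this holds because $T$ is Koszul. Let $b\geq1$, and let $U$ be the minimal resolution of $K$ over $T$. Consider the exact sequence of complexes of $C^\natural$-modules
\[
0\to C_{\geq1}\otimes_TU\to C^\natural\otimes_TU\to U\to0,
\]
and apply $K\otimes^{\mathbf L}_{C^\natural}-$. The right term yields $\Tor^{C^\natural}(K,K)$. The middle term yields $K\otimes_TU$, which has no component with $b\geq1$. The left term has a finite filtration with quotients $C_{b'}\otimes_TU$, whose homology modules $\Tor_i^T(C_{b'},K)$ are killed by $C_+$. So $\Tor_n^{C^\natural}(K,K)_{b,*}$ is, as a graded vector space, a subquotient of
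\[
\bigoplus_{b'\geq1,\ i\geq0}\Tor_{n-1-i}^{C^\natural}(K,K)_{b-b',*}\otimes\Tor_i^T(C_{b'},K).
\]
By induction and \eqref{linear}, the excess is at most $\delta(b-b')/c+w(b')-1\leq\delta b/c$.

Now choose $x\in C_{a,s}\setminus C_+^2$. By \eqref{linear} its weight $s-a$ equals $w(a)$. The boundary of the word $[x]$ is $\pm[\partial x]$, a cycle of homological degree $a$ in $\bB^{\leq a-1}(C)$. Since $s-a\geq\delta a/c>\delta b/c$ for all $b<a$, the bound on the excess and \eqref{bar} give $H_a(\bB^{\leq a-1}(C))_s=0$. Hence $[x]+y$ is a cycle of bidegree $(a+1,s)$ for some $y\in\bB^{\leq a-1}(C)$.

The component in $[C_{a,s}]$ of any boundary lies in $C_+^2+\partial C_{a+1,s}$. Moreover $C_{a+1,s}=0$ by \eqref{support}, since its weight is $w(a)-1$. So $[x]+y$ is not a boundary.
\end{proof}

For the converse we use the Koszul bundle
\[
\cB=\cO[z]\otimes\Lambda\cE,\qquad\cE=\cM(e),
\]
where $\cE$ and the central variable $z$ have degree $1$. Writing $D^n$ for the $n$-th divided power, we have
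\begin{equation}\label{dual}
\cN_n(\cB)\cong D^n\cE\oplus D^{n-1}\cE\qquad(n\geq1).
\end{equation}
The bundles $\Lambda^a\cE$ are $0$-regular, and hence so are the $\cB_n$.

\begin{prop}\label{sufficient}
Suppose that \eqref{N} holds and that $\cN_u(\cB^{(m)})$ is $(eu-1)$-regular for all $u\geq1$. Then $R$ is Koszul.
\end{prop}

\begin{proof}
Note that \eqref{N} forces $m\geq1$. We claim that $C_{a,a+u}\neq0$ implies $a\leq mu$. Otherwise $cu\geq\delta a\geq\delta(mu+1)$, that is, $\rho u\geq\delta$. Then $\rho>0$ and $k-1\geq a\geq m\lceil\delta/\rho\rceil+1$, contrary to \eqref{N}.

It follows that $C^\natural=A\circ W$, where $W$ is the algebra whose component of weight $u$ is
\[
W_u=\bigoplus_{0\leq a\leq mu}Z_{a,e(a+u)}=H^0(\cB_{mu}(eu)),
\]
and the summand indexed by $a$ has parity $a$ and $\ell$-degree $cu-\delta a\geq0$. The Koszul bundle $\bigoplus_u\cB_{mu}(eu)$ has $0$-regular components, and its $\cN_u$ is the $(-1)$-regular bundle $\cN_u(\cB^{(m)})(eu)$. So $W$ is Koszul by Lemma \ref{sections}, and $C^\natural$ is Koszul with respect to weight by Lemma \ref{segre}. This says that all classes in $\Tor^{C^\natural}(K,K)$ have excess $0$. By \eqref{bar}, $R$ is Koszul.
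\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Put $a=mu+1$. Then $a<k$ because \eqref{N} fails, and $cu-\delta a=\rho u-\delta\geq0$. So $C_{a,a+u}\neq0$. If $C_{a',a'+u'}\neq0$ with $u'<u$, then
\[
\delta a'\leq m\delta u'+\rho u'<\delta(mu'+1),
\]
so $a'\leq mu'$. Hence the elements of $C_+^2$ of weight $u$ have homological degree at most $mu$. Now apply Proposition \ref{necessary}.

(b) In characteristic zero $D^n\cE$ is a direct summand of $\cE^{\otimes n}$, so it is $0$-regular. Thus $\cN_u(\cB^{(m)})$ is $0$-regular, by \eqref{dual} if $m=1$ and by Lemma \ref{veronese}(b) if $m\geq2$. Now apply Proposition \ref{sufficient}.
\end{proof}

\begin{ex}\label{toric}
Let $I=(x_1^5,x_2^5,x_3^5,x_4^5)\subset K[x_1,\dots,x_4]$ and $R=K[I_8]$. Here $c=3$, $\delta=2$ and $m=\rho=1$. The toric ring $R$ is quadratic by \cite[Corollary 6.10]{CHTV}, but $\Tor_4^R(K,K)_5\neq0$ over every field.

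The charts $x_i^8\neq0$ cover $\Proj R$. They are affine spaces, because $x_i^7x_j\in R$ for all $j$. So $R$, which is not normal, has an isolated singularity. This gives a negative answer to the question, recorded in the introduction of \cite{Ca}, whether quadratic toric rings with an isolated singularity are Koszul.
\end{ex}

\begin{rem}
For $k=4$ and $c\geq d/2$, condition \eqref{N} fails exactly when $3d/5\leq c<2d/3$. So the Koszul property is not monotone in $c$. For four forms of degree $8$ in characteristic zero, $R$ is Koszul for $c=4$ and $c=6$, but not for $c=5$.
\end{rem}

\section{Fields of positive characteristic}

We keep the notation of Section 3. In view of Theorem \ref{main}(a), only the case in which \eqref{N} holds needs attention.

\begin{thm}\label{charp}
In the setting of Theorem \ref{main}, suppose that \eqref{N} holds and that $\chr K=p>0$.
\begin{itemize}
\item[(a)] If $m=1$, that is, $d/2\leq c<2d/3$, then $R$ is Koszul if and only if $k\leq2e+1$.
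\item[(b)] If $m\geq2$, and $p$ is odd or $m$ is even, then $R$ is Koszul.
\end{itemize}
\end{thm}

Dualizing the presentation of $\Sym^a(\cM^\vee)$ gives, for $a\geq1$, an exact sequence
\begin{equation}\label{divided}
0\to D^a\cM\to D^aV\otimes\cO\xrightarrow{\ \theta\ }D^{a-1}V\otimes\cO(1)\to0,
\end{equation}
where $\theta(\xi^{(\alpha)})=\sum_it_i\xi^{(\alpha-\epsilon_i)}$ and the $\epsilon_i$ are the unit vectors. The next lemma is contained in the much more precise results of Gao and Raicu \cite{GR}. We include a direct proof.

\begin{lem}\label{GR}
{\rm(a)} For $a\geq1$, the bundle $D^a\cM$ is $((k-1)(a-1)+1)$-regular.

{\rm(b)} If $q$ is a power of $p$, then $H^1((D^q\cM)(j))\neq0$ for $0\leq j<(k-1)(q-1)$.
\end{lem}

\begin{proof}
By \eqref{divided} we have $H^i((D^a\cM)(j))=0$ for $i\geq2$ and $j\geq-i$. For $j\geq0$, the group $H^1((D^a\cM)(j))$ is the cokernel of $\theta:D^aV\otimes P_j\to D^{a-1}V\otimes P_{j+1}$.

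(a) Let $j=(k-1)(a-1)$. A monomial $\xi^{(\alpha)}t^\beta$ in the target has $|\alpha+\beta|>k(a-1)$, so $\alpha_i+\beta_i\geq a$ for some $i$. Then $\beta_i\geq1$. The image of $\xi^{(\alpha+\epsilon_i)}t^{\beta-\epsilon_i}$ is $\xi^{(\alpha)}t^\beta$ plus monomials with the same $\alpha+\beta$ and larger $\alpha_i$. Descending induction on $\alpha_i$ shows that $\theta$ is onto.

(b) For $|\alpha|=q$ we have $\theta^q(\xi^{(\alpha)})=\binom q\alpha t^\alpha\in(t_1^q,\dots,t_k^q)$. So $\theta^{q-1}$ maps the image of $\theta$ into this ideal. Let $g$ be a monomial of degree $j+1$ dividing $(t_2\cdots t_k)^{q-1}$. Then $\theta^{q-1}(\xi_1^{(q-1)}g)=t_1^{q-1}g$ is not in the ideal, so $\theta$ is not onto.
\end{proof}

To exploit part (b) we need a free model of $C$. We construct it by Tate's method of adjoining variables. Degree bounds of this kind for models of Koszul algebras are well known; compare \cite{ACI}.

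\begin{lem}\label{model}
Suppose that $R$ is Koszul. Then there is a quasi-isomorphism $Q\to C$ of DG $T$-algebras such that $Q^\natural$ is the free strictly graded-commutative $T$-algebra on variables of bidegrees $(a,s)$ with $a\geq1$ and $1\leq s\leq a+1$, finitely many in each bidegree. Moreover $H_i(\bB(K\otimes_TQ))_s=0$ for $s>i$.
\end{lem}

\begin{proof}
Start with $Q^0=T$. Suppose that we have $Q^{s-1}\to C$, inducing an isomorphism on homology in internal degrees less than $s$. Choose homogeneous cycles that represent a basis of the kernel of the surjection $H(Q^{s-1})_s\to R_s$. Form $Q^s$ by adjoining variables having these cycles as boundaries, exterior in odd and polynomial in even homological degree. The cycles become boundaries in $C$, so the map to $C$ extends to $Q^s$. It now induces an isomorphism on homology in internal degrees at most $s$. Let $Q=\bigcup_sQ^s$.

Over the algebra on one variable of bidegree $(a,s)$, a class in $\Tor_n(K,K)$ has excess $n(s-a-1)$. Assume inductively that the variables of $Q^{s-1}$ satisfy the stated bound. Since $T$ is Koszul, the K\"unneth formula and \eqref{bar} give $H_i(\bB(Q^{s-1}))_s=0$ for $i<s$. In internal degree $s$, the quotient $\bB(Q^s)/\bB(Q^{s-1})$ has zero differential and is spanned by the words $[x]$, with $x$ a new variable. So the span $E$ of the new variables of bidegree $(a,s)$ sits in an exact sequence
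\[
\Tor_{a+1}^R(K,K)_s\to E\to H_a(\bB(Q^{s-1}))_s.
\]
If $s>a+1$, then both ends vanish and $E=0$. The last assertion follows from the K\"unneth formula and \eqref{bar} in the same way.
\end{proof}

\begin{prop}\label{frobenius}
If $\chr K=p>0$, $m=1$ and $R$ is Koszul, then $k\leq2e+1$.
\end{prop}

\begin{proof}
Condition \eqref{N} holds by Theorem \ref{main}(a). As in the proof of Proposition \ref{sufficient}, it gives
\begin{equation}\label{twoa}
C_{a,s}=0\quad\text{for }s<2a.
\end{equation}
Note also that $\rho=2c-d$. We shall derive a vanishing statement for the bundles $D^q\cM$ and compare it with Lemma \ref{GR}(b).

\medskip
\noindent\textbf{Step 1. A scheme on which $\partial$ vanishes.}
We choose a scheme $Y$, a morphism $\sigma:Y\to\Proj A$ and a finite morphism $\pi:Y\to X$ as follows.
\begin{itemize}
\item If $\dim A>k$, let $Y=X$, let $\pi$ be the identity, and let $\sigma$ be constant, with value a common zero of the $f_i$.
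\item If $\dim A=k$, let $Y=\Proj A$, let $\sigma$ be the identity, and let $\pi=(f_1:\dots:f_k)$.
\end{itemize}
Put $\cH=\sigma^*\cO(1)$. For every $n\geq0$,
\begin{equation}\label{summand}
\pi_*\cH^n\text{ has a direct summand }\cO(j)\text{ with }0\leq j\leq n/d.
\end{equation}
In the first case take $j=0$. In the second case $A$ is finite and free over $K[f_1,\dots,f_k]$. So $\bigoplus_iA_{n+di}$ is a free $P$-module with initial degree $-\lfloor n/d\rfloor$, and we take $j=\lfloor n/d\rfloor$.

For a graded $T$-module $N$, let $N_Y$ be the pullback of its sheaf along $(\sigma,\pi):Y\to\Proj A\times X=\Proj T$. Set
\[
\cL=T(1)_Y=\cH^c\otimes\pi^*\cO(e),\qquad\cU=\cH^{-d}\otimes\pi^*\cM.
\]
Then $C_Y=\Lambda\cU$. The sections $t_i\xi_j-t_j\xi_i$ generate $\cM(1)$, and their boundaries $t_if_j-t_jf_i$ vanish on $Y$. Hence $C_Y$ has zero differential, and $Y$ maps into $\Proj R$.

\medskip
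\noindent\textbf{Step 2. A complex of free $R$-modules.}
Let $Q\to C$ be as in Lemma \ref{model}. On $\Proj T$ it becomes a quasi-isomorphism of complexes of vector bundles in nonnegative homological degrees, and so it is locally a homotopy equivalence. Therefore $Q_Y\to\Lambda\cU$ is a quasi-isomorphism.

The DG algebra $R\otimes_TQ$ is augmented over $R$, with augmentation ideal $R\otimes_TQ_{\geq1}$. Let $\bH$ be its bar construction, with tensor products taken over $R$. This is a complex of finitely generated graded free $R$-modules. A basis is given by the words $[x_1|\cdots|x_n]$ in nonconstant monomials in the variables of $Q$, and $K\otimes_R\bH=\bB(K\otimes_TQ)$.

The map $Q_Y\to\Lambda\cU$ induces a quasi-isomorphism from $\bH_Y$ to the bar construction of $\Lambda\cU$ over $\cO_Y$. As $\Lambda\cU$ has zero differential, the latter is a direct sum $\bigoplus_q\mathcal P_q$ of complexes, indexed by the total exterior degree. The exterior algebra is Koszul, so the only homology of $\mathcal P_q$ is $D^q\cU$, in homological degree $2q$.

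Fix $q\geq1$. Let $\bH'\subset\bH$ be the subcomplex generated by the elements of internal degree less than $2q$. A basis word of such a degree has zero image in $\mathcal P_q$, by \eqref{twoa}. So the projection $\bH_Y\to\mathcal P_q$, which is split in the derived category, factors through $(\bH/\bH')_Y$. The complex of free modules $\bH/\bH'$ is homotopy equivalent to a minimal one, say $F$, and
\[
K\otimes_RF_i=H_i(\bB(K\otimes_TQ))_{\geq2q}.
\]
By Lemma \ref{model}, $F_i$ is a sum of modules $R(-s)$ with $2q\leq s\leq i$. After shifting and twisting by $2q$, we conclude that in the derived category of $Y$ the bundle $D^q\cU\otimes\cL^{2q}$ is a direct summand of a complex
\[
\cdots\to\cF_2\to\cF_1\to\cF_0\to0
\]
in which $\cF_h$ is a sum of line bundles $\cL^{-n}$ with $0\leq n\leq h$.

\medskip
\noindent\textbf{Step 3. Cohomology.}
The bundle $\pi^*\cO(1)$ is ample and $\dim Y=k-1$. Choose $j_0\geq0$ such that $\cL^{-n}\otimes\pi^*\cO(j_0)$ has no higher cohomology for $0\leq n\leq k$. This choice is independent of $q$. Then $H^{h+1}(\cF_h\otimes\pi^*\cO(j_0))=0$ for all $h\geq0$, so the first hypercohomology group of $\cF_\bullet\otimes\pi^*\cO(j_0)$ vanishes. Hence
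\[
0=H^1\bigl(Y,D^q\cU\otimes\cL^{2q}\otimes\pi^*\cO(j_0)\bigr)
=H^1\bigl(X,(D^q\cM)(2eq+j_0)\otimes\pi_*\cH^{\rho q}\bigr).
\]
By \eqref{summand}, we get $H^1((D^q\cM)(j))=0$ for some $j$ with $0\leq j\leq(2e+\rho/d)q+j_0$. If $q$ is a power of $p$, Lemma \ref{GR}(b) now gives
\[
(k-1)(q-1)\leq(2e+\rho/d)q+j_0.
\]
Letting $q$ tend to infinity, we find $k-1\leq2e+\rho/d<2e+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charp}]
(a) One implication is Proposition \ref{frobenius}. Conversely, let $k\leq2e+1$. For $a\geq1$ we have $(k-1)(a-1)+1\leq2ea-1$, so $D^a\cE$ is $(ea-1)$-regular by Lemma \ref{GR}(a). By \eqref{dual}, Proposition \ref{sufficient} applies.

(b) By Proposition \ref{sufficient}, it suffices to show that every $\cN_u(\cB^{(m)})$ is $0$-regular.

\medskip
\noindent\textbf{Case 1: $p$ is odd.}
The bundle $D^2\cE$ is a direct summand of $\cE\otimes\cE$, so it is $0$-regular. Every $D^n\cE$ has level at most $1$, by \eqref{divided}. By \eqref{dual}, Lemma \ref{veronese}(b) applies to $\cB$.

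\medskip
\noindent\textbf{Case 2: $p=2$ and $m$ is even.}
It is enough to treat $\cB^{(2)}$, since for $m>2$ we can then apply Lemma \ref{veronese}(b) to $\cB^{(2)}$. Let $\cS=\Sym(\cO z\oplus\cE)$. The bundles $\cN_n(\cS)=\Lambda^n(\cO\oplus\cE)$ are $0$-regular. By Lemma \ref{veronese}(b), so are the bundles $\cN'_u=\cN_u(\cS^{(2)})$.

Let $\cJ\subset\cS_2$ be the subbundle spanned locally by the squares of a basis of $\cE$. It is the Frobenius pullback of $\cE$, and $\cB^{(2)}=\cS^{(2)}/(\cJ)$. Locally, we are dividing a commutative Koszul algebra $G$ by a regular sequence of linear forms, spanning a space $J$.

In this situation the algebra $\Tor^G(K,K)$ is free over $\Lambda J$, and its quotient by $J$ is $\Tor^{G/(J)}(K,K)$. Indeed, by the theorem of Gulliksen and Schoeller \cite[6.3.5]{Av}, the minimal resolution of $K$ over $G$ is obtained by adjoining variables to the Koszul complex on $J$. Replacing that Koszul complex by its homology $G/(J)$ gives the minimal resolution of $K$ over $G/(J)$.

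Now tensor $\Tor^G(K,K)$ over $\Lambda J$ with the Cartan resolution $\Lambda J\otimes D^\bullet J$ of $K$. The maps involved are canonical, so we obtain exact sequences
\[
0\to D^u\cJ\to\cdots\to\cN'_{u-2}\otimes D^2\cJ\to\cN'_{u-1}\otimes\cJ\to\cN'_u\to\cN_u(\cB^{(2)})\to0.
\]
Twisting \eqref{divided} and pulling it back by Frobenius shows that $D^h\cJ$ has level at most $1$. Lemma \ref{veronese}(a) completes the proof.
\end{proof}

Let $PV(n,r,s)$ be the algebra generated by the monomials of degree $r$ in $n$ variables that involve at most $s$ of the variables. Conca, De Negri and Rossi \cite{CDR} asked which of these pinched Veronese algebras are Koszul. The algebra $PV(3,3,2)$ is Koszul by \cite{Ca}. In more variables we obtain the following answer.

\begin{cor}
For $n\geq4$, the algebra $PV(n,3,2)=K[x_i^2x_j:1\leq i,j\leq n]$ is Koszul if and only if $\chr K=0$.
\end{cor}

\begin{proof}
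Take $I=(x_1^2,\dots,x_n^2)$ and $c=e=1$, so that $k=n$, $m=1$ and $\rho=0$. Apply Theorems \ref{main}(b) and \ref{charp}(a).
\end{proof}

It remains to discuss the case left out of Theorem \ref{charp}(b), where the conclusion of that statement can fail.

\begin{rem}\label{char2}
Let $p=2$, let $m\geq3$ be odd, and assume \eqref{N}. Then $R$ is Koszul if $k\leq m+1$, by \cite[Theorem 4.5]{Ku}. It is also Koszul if $k\leq2e$: in that case $D^2\cE$ is $0$-regular by Lemma \ref{GR}(a), and the argument of Case 1 applies.

However, $R$ is not Koszul if $k\geq2m+2e(m+1)$. To see this, consider the ring homomorphism $\Lambda V\otimes P\to\Lambda V$ that fixes $\Lambda V$ and sends $t_i$ to $\xi_i$. It sends $\kappa(\omega)$ to $n\omega$ for $\omega\in\Lambda^nV$. Therefore it kills $Z_m$, and it maps $Z_{2m,2e(m+1)}$ onto $\Lambda^{2m+2e(m+1)}V\neq0$. The part of $C_+^2$ in bidegree $(2m,2m+2)$ is $(C_{m,m+1})^2$, so it is a proper subspace of $C_{2m,2m+2}$. Proposition \ref{necessary} gives $\Tor_{2m+1}^R(K,K)_{2m+2}\neq0$.
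\end{rem}

\begin{quest}
Let $\chr K=2$, let $m\geq3$ be odd, and assume \eqref{N}. For which $k$ with $\max\{m+1,2e\}<k<2m+2e(m+1)$ is $K[(I^e)_{ed+c}]$ Koszul?
\end{quest}

\end{document}
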